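\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Om}{\Omega}
\newcommand{\bdry}{\partial\Omega}
\newcommand{\clOm}{\overline{\Omega}}
\newcommand{\hil}{\mathrm{d}_{\Omega}}
\newcommand{\dX}{\mathrm{d}_{X}}
\newcommand{\G}{\Gamma}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\PS}{\mathcal{PS}^{\Omega}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Rank One Hilbert Geometries via Supporting Hyperplanes}
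\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam proved that an automorphism of a properly convex domain is rank one exactly when it is contracting, and deduced that a discrete group containing such an automorphism is virtually cyclic or acylindrically hyperbolic. We give short proofs of both theorems. Contraction follows from one limiting argument with supporting hyperplanes, and the converse from the definition of contraction and Brouwer's theorem. Jordan forms, biproximality, closest-point projections and the Morse lemma are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\Pb(\Rb^{d+1})$ be a \emph{properly convex domain}, that is, a non-empty open set which is convex and bounded in some affine chart. The group $\Aut(\Om)$ of projective transformations preserving $\Om$ acts by isometries of the Hilbert metric $\hil$. An ellipsoid gives real hyperbolic space, while a simplex gives a normed vector space. In \cite{Islam}, Islam singled out the automorphisms of a general domain that behave like the loxodromic isometries of the ellipsoid.

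\begin{definition}[\cite{Islam}]\label{defn:rank-one}
A \emph{chord} is a non-empty open segment $(a,b)\subset\Om$ with $a,b\in\bdry$. It \emph{lies in a half triangle} if $[a,z]\cup[z,b]\subset\bdry$ for some $z\in\bdry$. An \emph{axis} of $g\in\Aut(\Om)$ is a $g$-invariant chord. The element $g$ is a \emph{rank one isometry} if
\[
\tau_\Om(g):=\inf_{x\in\Om}\hil(x,gx)>0,
\]
$g$ has an axis, and no axis of $g$ lies in a half triangle.
\end{definition}

The two main results of \cite{Islam} (Theorems 1.2 and 1.4 there) turn this condition on $\bdry$ into coarse geometry. The first compares it with Sisto's notion of a contracting element, recalled in Section~\ref{sec:contracting-defn}, for the family $\PS:=\{[x,y]:x,y\in\Om\}$ of projective segments.

\begin{theorem}[Islam; see Sections \ref{sec:forward} and \ref{sec:converse}]\label{thm:A}
Let $\Om$ be a properly convex domain. An element of $\Aut(\Om)$ is a rank one isometry if and only if it is contracting for $(\Om,\PS)$.
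\end{theorem}

\begin{theorem}[Islam; see Section \ref{sec:acyl}]\label{thm:B}
Let $\Om$ be a properly convex domain and let $\G\le\Aut(\Om)$ be a discrete subgroup containing a rank one isometry. Then $\G$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

The purpose of this paper is to prove both theorems, in the same generality, by a much shorter argument.

The proof in \cite{Islam} begins with a study of the accumulation points of orbits through the real Jordan form (Section~4 there). This is used to show that a rank one isometry is biproximal and that the endpoints of its axis lie on no boundary segment (Sections~5 and~6). Together with a thin triangle estimate (Section~7), these facts show that the closest-point projection to the axis is contracting (Section~10). The converse combines Sisto's Morse lemma with an analysis of the faces of $\Om$ that meet the extreme eigenspaces (Section~11).

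We avoid these steps by projecting to the axis along the intersection of two invariant supporting hyperplanes. If this projection is not contracting, then a third supporting hyperplane meets both of them in $\bdry$. Iterating the isometry on the third hyperplane produces a half triangle. Nothing has to be known about the shape of $\bdry$ at the ends of the axis. For the converse, a contracting projection singles out two subsets of $\bdry$, one for each end of the orbit. No boundary segment can leave either subset, which rules out half triangles and also leads to the fixed points.

The proof of Theorem~\ref{thm:A} uses only elementary convexity, the basic properties of $\hil$ and Brouwer's fixed point theorem. Theorem~\ref{thm:B} then follows, as in \cite{Islam}, from general results of Sisto \cite{Sisto} and Osin \cite{Osin}. We also give a second deduction, which replaces Sisto's theorem by an explicit hyperbolic graph.

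\subsection*{Related work}
Blayac \cite[Lemma 3.2]{Blayac} characterized the rank one isometries among the biproximal ones, using supporting hyperplanes and duality. Islam--Weisman \cite{IW} showed that Morse geodesics in $\Om$ are contracting and that an automorphism with a Morse axis is rank one; for the implication from rank one to Morse they refer to \cite{Islam}. Dru\c{t}u--Spriano--Zbinden \cite{DSZ} showed that Morse geodesics are strongly contracting in any space with a bounded geodesic combing. These results start from biproximality or from the Morse property, whereas we start from Definition~\ref{defn:rank-one}.

The projection we use is not new. It is the one-dimensional case of the linear projections onto simplices of Islam--Zimmer \cite[Section 6]{IZ}, and invariant pencils of hyperplanes appear in Cooper--Long--Tillmann \cite[Section 2]{CLT}. Limits of segments and Brouwer's theorem are also tools in \cite{Islam}. The graph in Section~\ref{sec:graph} is modeled on the projection complexes of Bestvina--Bromberg--Fujiwara \cite{BBF} and on Zbinden's contraction space \cite{Zbinden}; see also \cite{DSZ}.

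\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:forward} and~\ref{sec:converse} prove the two implications of Theorem~\ref{thm:A}. Section~\ref{sec:acyl} proves Theorem~\ref{thm:B} and does not depend on Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert geometries}\label{sec:hilbert}
Fix an affine chart in which $\clOm$ is compact. Segments and convex hulls in $\clOm$ are taken in this chart, and $\Aut(\Om)$ preserves them. For $x,y$ on a chord $(u,v)$, in the order $u,x,y,v$, the Hilbert distance is
\[
\hil(x,y)=\frac12\log\frac{|v-x|\,|y-u|}{|v-y|\,|x-u|}.
\]
It is classical that $\hil$ is a proper metric inducing the usual topology, that segments are geodesics, and that $\Aut(\Om)$ acts properly by isometries; see for instance \cite{Marquis}.

A \emph{supporting hyperplane} is a projective hyperplane that meets $\clOm$ and misses $\Om$. By the separation theorem, two points $x,y\in\bdry$ (possibly equal) lie on a common supporting hyperplane if and only if $[x,y]\subset\bdry$. If they do not, then $(x,y)$ is a chord.

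Let $\wt\Om\subset\Rb^{d+1}$ be one of the two open convex cones over $\Om$. Points of $\clOm$ are always lifted to the closure of $\wt\Om$, and automorphisms to linear maps preserving $\wt\Om$. Every chord $(u,v)$ has the unit speed parametrization
\begin{equation}\label{eq:param}
s\longmapsto[e^{s}\wt u+e^{-s}\wt v].
\end{equation}
If $\tau_\Om(g)>0$, then $g$ acts on each of its axes as an isometry of $\Rb$ without fixed points, hence as a non-trivial translation. In particular it fixes both endpoints.

\begin{observation}\label{obs:limit}
Let $o,x_n,y_n\in\Om$, with $x_n\to x$ and $y_n\to y$ in $\clOm$. Then $[x,y]\subset\bdry$ if and only if $\hil(o,[x_n,y_n])\to\infty$.
\end{observation}

\begin{proof}
A point of $[x,y]\cap\Om$ is a limit of points of $[x_n,y_n]$, so if there is one, the distances stay bounded. Conversely, if they are bounded along a subsequence, then properness of $\hil$ gives a point of $[x,y]\cap\Om$.
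\end{proof}

\subsection{Contracting elements}\label{sec:contracting-defn}

\begin{definition}[\cite{Sisto}]\label{defn:contracting}
A set $A\subset\Om$ is \emph{$\PS$-contracting} if there are a map $\pi\colon\Om\to A$ and a constant $C$ such that:
\begin{enumerate}
\item $\hil(x,\pi(x))\le C$ for all $x\in A$;
\item whenever $\hil(\pi(x),\pi(y))\ge C$, the segment $[x,y]$ passes within $C$ of both $\pi(x)$ and $\pi(y)$.
\end{enumerate}
An element $g\in\Aut(\Om)$ is \emph{contracting for $(\Om,\PS)$} if, for some $o\in\Om$, the map $n\mapsto g^no$ is a quasi-isometric embedding of $\Zb$ and $o$ lies in a $g$-invariant $\PS$-contracting set on which $\langle g\rangle$ acts coboundedly.
\end{definition}

\section{A rank one axis gives a contracting element}\label{sec:forward}

This section proves the following, which contains one implication of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:forward}
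Let $g\in\Aut(\Om)$ with $\tau_\Om(g)>0$. If some axis $(a,b)$ of $g$ does not lie in a half triangle, then $g$ is contracting for $(\Om,\PS)$.
\end{theorem}

\subsection{A height function}\label{sec:height}
Let $g$ translate $(a,b)$ towards $a$, by a distance $T>0$. After rescaling the lift $\wt g$ we have $\wt g\,\wt a=e^{T}\wt a$ and $\wt g\,\wt b=e^{-T}\wt b$. Put $\sigma(t):=[e^t\wt a+e^{-t}\wt b]$, so that $g\sigma(t)=\sigma(t+T)$.

\begin{lemma}\label{lem:forms}
There are linear forms $\alpha,\beta$, positive on $\wt\Om$, with
\[
\alpha(\wt a)=\beta(\wt b)=1,\qquad \alpha(\wt b)=\beta(\wt a)=0,\qquad
\alpha\circ\wt g=e^{T}\alpha,\qquad \beta\circ\wt g=e^{-T}\beta .
\]
\end{lemma}

\begin{proof}
Consider the linear forms $\phi$ with $\phi\ge0$ on $\wt\Om$, $\phi(\wt a)=1$ and $\phi(\wt b)=0$. They form a closed convex set. It is non-empty, since a supporting hyperplane at $b$ cannot contain $a$. It is bounded, since $\phi=1$ at the interior point $\wt a+\wt b$ of $\wt\Om$. The map $\phi\mapsto e^{-T}\phi\circ\wt g$ preserves this set, so it has a fixed point $\alpha$ by Brouwer's theorem. As $\wt\Om$ is open, $\alpha$ is positive on it. The construction of $\beta$ is symmetric.
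\end{proof}

Thus $H_a:=\Pb(\ker\beta)$ and $H_b:=\Pb(\ker\alpha)$ are $g$-invariant supporting hyperplanes at $a$ and $b$. Define $h\colon\Om\to\Rb$ by
\[
h(x):=\frac12\log\frac{\alpha(\wt x)}{\beta(\wt x)} .
\]
Then $h(\sigma(t))=t$ and $h(gx)=h(x)+T$.

\begin{proposition}\label{prop:key}
There is $D>0$ such that, for all $t\in\Rb$ and $x,y\in\Om$,
\[
h(x)\ge t+D\ \text{ and }\ h(y)\le t-D\quad\Longrightarrow\quad\hil(\sigma(t),[x,y])\le D .
\]
\end{proposition}

\begin{proof}
Otherwise, for each $n$ there is a counterexample $t_n,x_n,y_n$ with $D=n$. Applying powers of $g$, we may assume $t_n\in[0,T]$. Pass to a subsequence so that $x_n\to x$ and $y_n\to y$. Then $[x,y]\subset\bdry$ by Observation~\ref{obs:limit}. For lifts of unit norm, $\beta(\wt x_n)=e^{-2h(x_n)}\alpha(\wt x_n)\to0$, so $x\in H_a$. Likewise $y\in H_b$.

Let $H$ be a supporting hyperplane containing $x$ and $y$. It cannot contain both $a$ and $b$. Exchanging $(g,a,x)$ with $(g^{-1},b,y)$ if necessary, assume $a\notin H$. Then $H$ meets the projective line through $a$ and $b$ in a point $c\ne a$, and so $g^{-k}c\to b$ as $k\to\infty$. Along a subsequence, $g^{-k}x$ converges to a point $z\in H_a\cap\bdry$ and $g^{-k}H$ converges to a hyperplane $H'$. This hyperplane misses the open set $\Om$, and it contains $z$ and $b$. Now $a,z\in H_a$ and $z,b\in H'$ give $[a,z]\cup[z,b]\subset\bdry$. So $(a,b)$ lies in a half triangle, a contradiction.
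\end{proof}

\subsection{Proof of Theorem \ref{thm:forward}}
The map $\pi:=\sigma\circ h$ commutes with $g$ and is the identity on $(a,b)$. Suppose $\hil(\pi(x),\pi(y))\ge2D$, say $h(x)-h(y)\ge2D$. Proposition~\ref{prop:key}, with $t=h(x)-D$ and with $t=h(y)+D$, shows that $[x,y]$ passes within $2D$ of $\pi(x)$ and of $\pi(y)$. Hence, for any $o\in\Om$, the $g$-invariant set $A:=(a,b)\cup\langle g\rangle o$ is $\PS$-contracting, with constant $2D+\hil(o,\pi(o))$. Since $g$ translates the geodesic $(a,b)$, the action of $\langle g\rangle$ on $A$ is cobounded and $n\mapsto g^no$ is a quasi-isometric embedding. \qed

\section{A contracting element has a rank one axis}\label{sec:converse}

We turn to the remaining implication of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:converse}
Every $g\in\Aut(\Om)$ that is contracting for $(\Om,\PS)$ is a rank one isometry.
\end{theorem}

\subsection{The two ends of the orbit}
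Let $o,A,\pi,C$ be as in Definition~\ref{defn:contracting}. By coboundedness there are $R\ge0$ and $\eta\colon\Om\to\Zb$ with $\hil(\pi(x),g^{\eta(x)}o)\le R$ for all $x$. Conditions (2) and (1) of the definition give, respectively,
\[
\hil(g^{\eta(x)}o,g^{\eta(y)}o)\le\hil(x,y)+2C+2R
\quad\text{and}\quad
\hil(g^{\eta(g^no)}o,g^no)\le C+R .
\]
As the orbit is quasi-isometrically embedded, the first inequality yields a constant $L$ with
\begin{equation}\label{eq:lip}
|\eta(x)-\eta(y)|\le L\,\hil(x,y)+L ,
\end{equation}
and the second shows that $\eta(g^no)-n$ is bounded. By \eqref{eq:lip}, so is $\eta(g^nx)-n$ for each fixed $x\in\Om$.

Let $\Lambda^\pm$ be the set of points of $\bdry$ that are limits of sequences $x_k\in\Om$ with $\eta(x_k)\to\pm\infty$. Since orbits of $g$ leave every compact subset of $\Om$, we have:
\begin{equation}\label{eq:orbits}
\text{for $x\in\Om$, all accumulation points of $g^nx$ as $n\to\pm\infty$ lie in $\Lambda^\pm$.}
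\end{equation}

\begin{lemma}\label{lem:ends}
If $x\in\Lambda^+$ and $[x,y]\subset\bdry$, then $y\in\Lambda^+\setminus\Lambda^-$. The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
Take $x_k\to x$ with $\eta(x_k)\to+\infty$. We show that $\eta(y_k)\to+\infty$ for \emph{every} sequence $y_k\in\Om$ tending to $y$. If not, then after passing to a subsequence $\eta(y_k)\le N\le\eta(x_k)$ for some fixed $N$. Walk along the segment from $y_k$ to $x_k$ in steps of length at most $1$. By \eqref{eq:lip} we meet a point $w_k$ with $N\le\eta(w_k)\le N+2L$. The points $\pi(w_k)$ stay in a bounded set, while $\hil(o,\pi(x_k))\to\infty$. So for large $k$, the subsegment $[w_k,x_k]$ passes within $C$ of $\pi(w_k)$. Thus $\hil(o,[x_k,y_k])$ is bounded, contrary to Observation~\ref{obs:limit}. The other sign is treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
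We check the three conditions of Definition~\ref{defn:rank-one}.

\smallskip
\noindent\textbf{The translation length is positive.}
For $x\in\Om$ and $n\geq 1$ we have $n\,\hil(x,gx)\ge\hil(o,g^no)-2\hil(o,x)$. Hence $\tau_\Om(g)\ge\liminf_n\hil(o,g^no)/n>0$.

\smallskip
\noindent\textbf{There is an axis.}
Choose $n_k\to+\infty$ such that $g^{n_k}o$ converges. Its limit $p$ lies in $\Lambda^+$ by \eqref{eq:orbits}. Let $Q$ be the closed convex hull of $\langle g\rangle p$. We claim that $Q\subset\bdry$. Indeed, for each $m$ the convex hull $P_m$ of $\{g^jo:|j|\le m\}$ is a compact subset of $\Om$, so $\hil(o,g^{n_k}P_m)\to\infty$ as $k\to\infty$. Every point in the convex hull of $\{g^jp:|j|\le m\}$ is a limit of points of $g^{n_k}P_m$, and therefore lies in $\bdry$. The claim follows.

By Brouwer's theorem $g$ fixes a point $a\in Q$. Since $[p,a]\subset\bdry$, Lemma~\ref{lem:ends} gives $a\in\Lambda^+$. In the same way $g$ fixes a point $b\in\Lambda^-$. By the lemma again, $[a,b]\not\subset\bdry$. So $(a,b)$ is an axis.

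\smallskip
\noindent\textbf{No axis lies in a half triangle.}
The element $g$ translates each of its axes. So by \eqref{eq:orbits}, any axis has one endpoint $a'\in\Lambda^+$ and the other $b'\in\Lambda^-$. If $[a',z]\cup[z,b']\subset\bdry$, then Lemma~\ref{lem:ends} puts $z$ in both $\Lambda^+\setminus\Lambda^-$ and $\Lambda^-\setminus\Lambda^+$, which is impossible. \qed

\medskip
Theorems~\ref{thm:forward} and~\ref{thm:converse} together prove Theorem~\ref{thm:A}.

\section{Acylindrical hyperbolicity}\label{sec:acyl}

\subsection{Definitions}
An isometric action of a group $G$ on a metric space is \emph{acylindrical} if for each $\varepsilon>0$ there are $R,N$ such that, given two points at distance at least $R$, at most $N$ elements move both by at most $\varepsilon$. The group $G$ is \emph{acylindrically hyperbolic} if it acts acylindrically, with infinite limit set, on a geodesic Gromov hyperbolic space.

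Let $G$ act isometrically on a geodesic hyperbolic space $X$. An element $g$ is \emph{loxodromic} if its orbits are quasi-isometric embeddings of $\Zb$. It is \emph{WPD} if for all $x\in X$ and $\varepsilon>0$ there is $M\ge1$ such that only finitely many elements of $G$ move both $x$ and $g^Mx$ by less than $\varepsilon$. We will not need the definition of a hyperbolically embedded subgroup.

\begin{theorem}[{Osin \cite[Theorem 1.2]{Osin}}]\label{thm:osin}
Each of the following is equivalent to the acylindrical hyperbolicity of a group $G$:
\begin{enumerate}
\item $G$ has a proper infinite hyperbolically embedded subgroup;
\item $G$ is not virtually cyclic and acts on a geodesic hyperbolic space with a loxodromic WPD element.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:B}}
This step is the same as in \cite{Islam}. Sisto \cite[Theorem 4.7]{Sisto} proved that if a group acts properly and isometrically on a metric space and preserves a path system, such as $\PS$, then every contracting element lies in a virtually cyclic hyperbolically embedded subgroup. A rank one isometry $g\in\G$ is contracting by Theorem~\ref{thm:forward}, so it lies in such a subgroup $E\le\G$, and $E$ is infinite. If $\G$ is not virtually cyclic, then $E\ne\G$ and Theorem~\ref{thm:osin}(1) applies. \qed

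\subsection{A second deduction: an explicit hyperbolic graph}\label{sec:graph}
Proposition~\ref{prop:key} also gives condition (2) of Theorem~\ref{thm:osin} directly, without Sisto's theorem. We use a standard test for hyperbolicity.

\begin{proposition}[{Bowditch \cite[Proposition 3.1]{Bowditch}}]\label{prop:bowditch}
Let $X$ be a connected graph and $r\ge0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing them, such that:
\begin{enumerate}
\item $\mathcal L(x,y)$ lies in the $r$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all vertices $x,y,z$;
\item $\mathcal L(x,y)$ has diameter at most $r$ in $X$ whenever $\dX(x,y)\le1$.
\end{enumerate}
Then $X$ is Gromov hyperbolic.
\end{proposition}

Let $g\in\G$ be a rank one isometry, and take $T,\sigma,h,D$ from Section~\ref{sec:height}. Let $X$ be the graph with vertex set $\Om$ in which distinct points $x,y$ are adjacent when
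\[
|h(\gamma x)-h(\gamma y)|\le4D\quad\text{for all }\gamma\in\G .
\]
The group $\G$ acts on $X$ by graph automorphisms. By Theorem~\ref{thm:osin}(2), the next statement implies Theorem~\ref{thm:B}.

\begin{proposition}
The graph $X$ is connected and Gromov hyperbolic, and $g$ acts on it as a loxodromic WPD element.
\end{proposition}

\begin{proof}
Along a chord parametrized by \eqref{eq:param}, the function $h$ has the form
\[
\tfrac12\log(c_1e^{2s}+c_2)-\tfrac12\log(c_3e^{2s}+c_4),\qquad c_i\ge0 .
\]
Its derivative lies in $[-1,1]$ and has the sign of $c_1c_4-c_2c_3$. So $h$, and with it each $h\circ\gamma$, is $1$-Lipschitz and monotone on segments. Let $\mathcal L(x,y)$ be the subgraph spanned by the points of $[x,y]$. It is connected by the Lipschitz bound, and by monotonicity it is a complete graph when $x,y$ are adjacent.

\smallskip
\noindent\textbf{Hyperbolicity.}
By Proposition~\ref{prop:bowditch}, it is enough to show that $\dX(p,S)\le2$ for every $p\in[x,y]$, where $S:=[x,z]\cup[z,y]$. Let $q$ be the first point of $[p,y]$, starting from $p$, with $\hil(q,S)\le2D$. Then $\dX(q,S)\le1$. Suppose that $\dX(p,q)>1$. After moving all the points by an element of $\G$, the interval $I:=h([p,q])$ has length greater than $4D$. It lies between $h(x)$ and $h(y)$. So the number $h(z)$ cuts $I$ into at most two intervals, each contained in $h([x,z])$ or in $h([z,y])$. One of them contains some $[t-D,t+D]$ in its interior. By Proposition~\ref{prop:key}, both $S$ and the open segment $(p,q)$ contain a point within Hilbert distance $D$ of $\sigma(t)$. This contradicts the choice of $q$.

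\smallskip
\noindent\textbf{The action of $g$.}
For all vertices $x,y$ we have $|h(x)-h(y)|\le4D\,\dX(x,y)$. Hence $\dX(x,g^nx)\ge|n|T/(4D)$, and $g$ is loxodromic. It suffices to check WPD at a vertex $x$. Given $\varepsilon>0$, put $t:=h(x)+4D\varepsilon+D$ and choose $M$ with $MT\ge8D\varepsilon+2D$. If $\gamma\in\G$ moves both $x$ and $g^Mx$ by less than $\varepsilon$ in $X$, then
\[
h(\gamma x)\le t-D\quad\text{and}\quad h(\gamma g^Mx)\ge h(x)+MT-4D\varepsilon\ge t+D .
\]
By Proposition~\ref{prop:key}, $\gamma[x,g^Mx]$ meets the closed Hilbert ball of radius $D$ about $\sigma(t)$. The segment $[x,g^Mx]$ and the ball are compact, and the discrete group $\G$ acts properly on $\Om$. So there are only finitely many such $\gamma$.
\end{proof}

\end{document}
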